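\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{proof}[1][]{\smallskip\noindent{\bf Proof#1.} }{\hspace*{\fill}$\square$\medskip\par}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\vol}{\operatorname{vol}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}\,}
\def\R{{\mathbb R}}
\def\cH{{\cal H}}
\def\cB{{\cal B}}
\def\cA{{\cal A}}
\def\cK{{\cal K}}

\begin{document}

\title{Three-term small deviation asymptotics for a family of smooth Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aurzada, Gao, K\"uhn, Li, and Shao showed that the Gaussian process with covariance $2^{2\beta+1}(ts)^\alpha/(t+s)^{2\beta+1}$ has small deviation rate $|\log\eps|^3$ in the supremum norm. Letwin and Sawhney recently found the leading constant for $\alpha=1$, $\beta=0$. We determine the first three terms of the expansion, with error $O(|\log\eps|\log^2|\log\eps|)$, for all admissible parameters and for both the supremum norm and the $L_2$ norm. The coefficients are explicit, except that the third one for the supremum norm contains a universal constant, the volume per sample of the bounded band-limited functions.

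As consequences, we obtain the entropy numbers of the associated operators up to a factor $1+o(1)$, and the exact order of the lower envelope of the maximum of a random Littlewood polynomial on $[-1,1]$.
\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
For $\alpha>\beta>-1/2$, let $X=X_{\alpha,\beta}$ be the centered Gaussian process with
$$
\E X(t)X(s)=\frac{2^{2\beta+1}(ts)^\alpha}{(t+s)^{2\beta+1}},\qquad t,s>0.
$$
Put $\nu:=2\beta+1$, $H:=\alpha-\beta-1/2$, and $\sigma:=(2^{-\nu}\Gamma(\nu))^{1/2}$. The process is $H$-self-similar and can be written as
$$
X(t)=\sigma^{-1}t^\alpha\int_0^\infty x^\beta e^{-xt}\dd B(x)
$$
with a Brownian motion $B$. If $H>0$, it extends continuously by $X(0)=0$. Such processes arise from the heat equation with random initial data and as limits of random polynomials and random Dirichlet series. We are concerned with the behavior of
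$$
\varphi_p(\eps):=-\log\P\left(\|X\|_{L_p[0,1]}\le\eps\right),\qquad p\in\{2,\infty\},
$$
as $\eps\to0$; see \cite{LS} for background on small deviations. Throughout, $L:=|\log\eps|$.

Gao, Li, and Wellner \cite{GLW} found the rate $L^3$ for a truncated version of $X_{1,0}$. The whole family was studied by Aurzada, Gao, K\"uhn, Li, and Shao \cite{AGKLS}. For the $L_2$ norm, they and Karol' and Nazarov \cite{KN} deduced $\varphi_2(\eps)\sim L^3/(3\pi^2(\alpha-\beta))$ from Laptev's eigenvalue asymptotics \cite{Laptev}. The main theorem of \cite{AGKLS} places $\varphi_\infty(\eps)/L^3$ asymptotically between two positive constants, one of which is $1/(3\pi^2H)$.

The most precise earlier result that we know of is due to Letwin and Sawhney \cite[Theorem 2.7 and its proof]{LeSa}. For $\alpha=1$ and $\beta=0$ they obtain
\begin{equation}\label{eq:LeSa}
\varphi_\infty(\eps)=\frac{2}{3\pi^2}L^3+O\big(L^{5/2}\sqrt{\log L}\big),
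\end{equation}
and they remark that their strategy should apply to the other processes of \cite{AGKLS}. They compare the supremum norm with an $L_2$ norm at the price of a power of $L$ in the radius. This changes $\varphi_\infty$ by an amount of order $L^2\log L$, so the comparison does not give a second term.

Lower order terms matter here, because doubling $\eps$ affects only the term of order $L^2$. Thus three terms are needed to invert $\varphi_p$ up to a factor $1+o(1)$. This is the precision required in Chung-type laws of the iterated logarithm; cf.\ \cite[Theorem 1.1]{LeSa} and the last section of \cite{Zhang}. We obtain these three terms for all parameters.

The small deviation results are stated in Section~\ref{sec:main}, and the idea of the proof is explained in Section~\ref{sec:stat}. Sections~\ref{sec:entropy} and~\ref{sec:volume} contain the results on entropy numbers and on band-limited functions. The proofs follow in Section~\ref{sec:proofs}, and Section~\ref{sec:littlewood} gives the application to random polynomials.

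We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. The letters $c$ and $C$ denote positive constants that depend only on $\alpha,\beta,p$ and may change from line to line. We put $Q_n:=[-1,1]^n$.

\subsection{Main results}\label{sec:main}
In the $L_2$ case all three coefficients are explicit.

\begin{thm}\label{thm:two}
Let $\alpha>\beta>-1/2$. Then
$$
\varphi_2(\eps)=\frac{1}{\pi^2(\alpha-\beta)}\left(\frac{L^3}{3}+(\beta+1)L^2\log L+L^2\log\lambda_2\right)+O(L\log^2L),
$$
where
$$
\lambda_2:=\frac{2^{\alpha+\beta+1}}{\pi^{\beta+1/2}\,e^{(3\beta+1)/2}\sqrt{(\alpha-\beta)\Gamma(2\beta+1)}}.
$$
\end{thm}

For the supremum norm we need one universal constant. Let $\cB_p$ be the set of entire functions $f$ of exponential type at most $\pi$ that are real on $\R$ and satisfy $\|f\|_{L_p(\R)}\le1$. Define
\begin{equation}\label{eq:v}
K_n^p:=\{(f(1),\dots,f(n)):f\in\cB_p\},\qquad v:=\inf_{n\ge1}\vol(K_n^\infty)^{1/n}.
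\end{equation}
By Theorem~\ref{thm:vol} below, the infimum is a limit and $0<v\le2$. Our main result is the following.

\begin{thm}\label{thm:sup}
Let $\alpha>\beta+1/2>0$. Then
$$
\varphi_\infty(\eps)=\frac{1}{\pi^2H}\left(\frac{L^3}{3}+\Big(\beta+\frac12\Big)L^2\log L+L^2\log\lambda_\infty\right)+O(L\log^2L),
$$
where
$$
\lambda_\infty:=\frac{2^{\alpha+\beta+3/2}}{v\,\pi^{\beta}\,e^{(6\beta+1)/4}\sqrt{\Gamma(2\beta+1)}}.
$$
\end{thm}

For $\alpha=1$ and $\beta=0$, this sharpens (\ref{eq:LeSa}) to
$$
\varphi_\infty(\eps)=\frac{2L^3}{3\pi^2}+\frac{L^2\log L}{\pi^2}+\frac{L^2}{\pi^2}\log\frac{32}{v^2\sqrt e}+O(L\log^2L).
$$
We do not know a closed form for $v$.

\subsection{The stationary version and the idea of the proof}\label{sec:stat}
We treat both norms at once. Fix $p\in\{2,\infty\}$, assume $\gamma:=H+1/p>0$, and put
$$
Y(x):=e^{-Hx}X(e^x),\qquad Z(x):=e^{\gamma x}Y(x),\qquad \|h\|_R:=\|h\|_{L_p(-\infty,R]}.
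$$
The process $Y$ is stationary, with correlation function
\begin{equation}\label{eq:spectral}
\frac1{\cosh(x/2)^{\nu}}=\int_\R e^{ix\xi}w_\nu(\xi)\dd\xi,\qquad
w_\nu(\xi)=\frac{2^{\nu-1}}{\pi\Gamma(\nu)}\,|\Gamma(\nu/2+i\xi)|^2.
\end{equation}
By Stirling's formula, $w_\nu(\xi)\asymp(1+|\xi|)^{\nu-1}e^{-\pi|\xi|}$. Hence $Y$ extends analytically to the strip $|\Im z|<\pi/2$, and $\E|Y(x+iy)|^2=(\cos y)^{-\nu}$. Stationarity gives, for every $R$,
\begin{equation}\label{eq:scaling}
\varphi_p(\eps)=-\log\P\left(\|Z\|_R\le\eps e^{\gamma R}\right).
\end{equation}

We take $R$ close to $L/\gamma$ and sample $Z$ at about $L^2/(\pi^2\gamma)$ points. After the time change $s=\gamma x^2/\pi^2$, a path in the small ball is essentially band-limited, and the sampling points have essentially unit spacing. The small deviation probability is then, up to a factor $\exp(O(L\log^2L))$, the density of the sample vector at the origin times the volume of a dilate of $K_n^p$.

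The sampling points are a variant of those used by Ganelius \cite{Ganelius} in rational approximation (see also \cite{TOS}); we adjust them near the endpoint $R$ by a Joukowski map. For $\nu=1$ the density is given by Cauchy's determinant, which was used for a one-sided estimate in \cite{GLW}. We reach the other values of $\nu$ by differentiating in $\nu$.

\subsection{Entropy numbers}\label{sec:entropy}
The process $\sigma X$ is generated by the operator
$$
(uf)(t)=t^\alpha\int_0^\infty x^\beta e^{-xt}f(x)\dd x,\qquad f\in L_2[0,\infty).
$$
We regard $u$ as a map into $L_2[0,1]$ if $p=2$ and into $C[0,1]$ if $p=\infty$. Its entropy number $e_n(u)$ is the infimum of all $\eps$ such that $2^{n-1}$ balls of radius $\eps$ cover the image of the unit ball. Theorems~3 and~4 of \cite{AGKLS} give the leading term of $\log e_n(u)$ for $p=2$ and its order for $p=\infty$. We find the asymptotics of $e_n(u)$ itself.

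\begin{thm}\label{thm:entropy}
Let $p\in\{2,\infty\}$, $\beta>-1/2$, and $\gamma=H+1/p>0$. With $\Lambda_n:=(3\pi^2\gamma\,n\log2)^{1/3}$,
$$
e_n(u)=\pi\sigma\lambda_p\sqrt{e\gamma}\;\Lambda_n^{\beta-1/2+1/p}\,e^{-\Lambda_n}\left(1+O(n^{-1/3}\log^2n)\right).
$$
\end{thm}

\subsection{A volume estimate for band-limited functions}\label{sec:volume}
The volume occupied by the samples of bounded band-limited signals has been studied in information theory since Shannon's discussion of peak power constraints \cite[Section 26]{Shannon}; see e.g.\ \cite{HJC,PS}. We need a rate of convergence in (\ref{eq:v}). It comes out of our two bounds for the small deviation probability.

\begin{thm}\label{thm:vol}
We have $0<v\le2$ and $\log\vol(K_n^\infty)=n\log v+O(\sqrt n\log^2n)$.
\end{thm}

\section{Proofs of the theorems}\label{sec:proofs}
\subsection{Preliminaries}
{\it Gaussian inequalities.} Besides Gaussian concentration, we use three standard facts; see \cite{LS}. Let $G$ be a centered Gaussian element of a separable Banach space, and let $|\cdot|$ be the norm of its reproducing kernel Hilbert space (RKHS). Anderson's inequality and the Cameron--Martin formula give
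\begin{equation}\label{eq:shift}
e^{-|h|^2/2}\,\P(\|G\|\le r)\le\P(\|G-h\|\le r)\le\P(\|G\|\le r).
\end{equation}
The upper bound holds for every $h$ in the Banach space. The Khatri--\v{S}id\'ak inequality states that, for a centered Gaussian sequence $(\eta_i)_{i\ge0}$,
\begin{equation}\label{eq:sidak}
\P(|\eta_i|\le r_i,\ i\ge0)\ge\P(|\eta_0|\le r_0)\,\P(|\eta_i|\le r_i,\ i\ge1).
\end{equation}
We combine it with the following elementary bound for a standard normal $\eta$:
\begin{equation}\label{eq:cost}
-\sum_{m\ge0}\log\P\big(|\eta|\le a(3/2)^m\big)\le
\begin{cases}C\log^2(2/a),&0<a\le1,\\ C/a,&a\ge1.\end{cases}
\end{equation}

{\it Band-limited functions.} The classes $\cB_p$ are translation invariant, $\cB_2\subset\cB_\infty$, and every $f\in\cB_\infty$ satisfies
\begin{equation}\label{eq:bernstein}
|f(x+iy)|\le e^{\pi|y|},\qquad |f'(x)|\le\pi\qquad(x,y\in\R);
\end{equation}
see \cite{Boas}. By the sampling theorem, $K_n^2$ is the Euclidean unit ball. Thus $K_n:=K_n^p$ is a symmetric convex body with
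\begin{equation}\label{eq:cubes}
n^{-1/2}Q_n\subset K_n\subset Q_n.
\end{equation}
Put $k(n):=\log\vol(K_n)$. Let $k^*(n):=k(n)$ if $p=2$, and $k^*(n):=2k(\lfloor n/2\rfloor)$ if $p=\infty$.

Suppose that a convex body $\cA\subset\R^N$ contains $\delta Q_N$, and let $\cA'$ be its projection onto $n<N$ of the coordinates. Since $\cA\supset(1-1/N)\cA+(\delta/N)Q_N$, Fubini's theorem gives
\begin{equation}\label{eq:fiber}
\vol(\cA)\ge\tfrac14(\delta/N)^{N-n}\vol(\cA').
\end{equation}
Together with (\ref{eq:cubes}), this shows that
\begin{equation}\label{eq:klip}
|k(N)-k(n)|\le C(N-n)\log N,\qquad 1\le n<N.
\end{equation}

\subsection{The sampling points}
Let $N$ be a large integer. Define
$$
\theta(z):=\frac{\gamma z^2}{\pi^2},\qquad T:=\pi\sqrt{N/\gamma},\qquad M:=\gamma T,\qquad R:=T-\log2,
$$
and, for $j\ge1$,
$$
x_j:=\pi\sqrt{(j-1/2)/\gamma},\qquad \rho_j:=\theta'(x_j).
$$
Then $\theta(T)=N$ and $\theta(x_j)=j-1/2$. Every unit interval contains $O(T)$ of the points $x_1,\dots,x_N$, and $|T-x_j|\ge c/T$ for all $j$. The map
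$$
\tau(x):=R-\log\cosh(T-x)=x-\log\big(1+e^{2(x-T)}\big)
$$
is an increasing bijection of $(-\infty,T]$ onto $(-\infty,R]$. The sampling points are $\tau_j:=\tau(x_j)$, $1\le j\le N$. Put
$$
G_\nu:=\Big(\cosh\Big(\frac{\tau_i-\tau_j}2\Big)^{-\nu}\Big)_{i,j\le N},\qquad
\Pi(z):=\prod_{j=1}^N\tanh\frac{z-\tau_j}2,\qquad y_\pm:=\frac\pi2\pm\frac1N.
$$
We have $|\tanh\frac{x+iy}2|^2=\frac{\cosh x-\cos y}{\cosh x+\cos y}$. Hence $|\Pi|\ge c$ on the lines $|\Im z|=y_-$, and every subproduct of $\Pi$ is bounded by $C$ on $|\Im z|\le y_+$.

Let $\cH$ be the RKHS of $(Z(x))_{x\in\R}$. It consists of the real functions $h(x)=e^{\gamma x}\int e^{ix\xi}g(\xi)\dd\xi$ with $|h|_\cH^2=\int|g|^2/w_\nu<\infty$. Since $1/w_\nu(\xi)\le CNe^{2y_+|\xi|}$, the Paley--Wiener theorem for a strip gives
\begin{equation}\label{eq:rkhs}
|h|_\cH^2\le CN\sup_{|y|\le y_+}\int_\R e^{-2\gamma x}|h(x+iy)|^2\dd x
\end{equation}
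whenever $h$ is analytic on $|\Im z|\le y_+$ and real on $\R$.

\begin{lem}\label{lem:nodes}
\begin{itemize}
\item[(a)] $|\Pi(x)|\le T^Ce^{-\gamma x}$ for all $x\le R$.
\item[(b)] There are $h_1,\dots,h_N\in\cH$ with $h_j(\tau_i)=\delta_{ij}$ and $|h_j|_\cH+\|h_j\|_R\le T^C$.
\item[(c)] $\log\det G_1=\sum_{j\le N}\big(\log(4\pi\rho_j)-\gamma x_j\big)+O(T\log T)$.
\end{itemize}
\end{lem}

\begin{proof}
{\it Step 1:} Let $g(x):=-\log|\tanh(x/2)|$. The Green function of the strip $|\Im z|<\pi/2$ at two real points $x,x'$ is $g(x-x')$. Harmonic measure seen from $x$ has density $1/(2\pi\cosh(s-x))$ on each of the lines $s\pm i\pi/2$.

We apply the Poisson--Jensen formula in this strip to $\Theta(z):=2\cos\pi\theta(z)$. This is legitimate because $|\Theta(z)|\le2e^{\gamma|\Re z|}$ there. There is no singular mass at $\pm\infty$, since it would force $\Theta$ to decay along the real axis. On the boundary, $|\Im\pi\theta(s\pm i\pi/2)|=\gamma|s|$, so
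$$
\big|\log|\Theta(s\pm i\pi/2)|-\gamma|s|\big|\le-\log(1-e^{-2\gamma|s|}).
$$
The Poisson integral of $\log|\Theta|$ at $x\ge0$ is therefore $\gamma x+O(e^{-cx})$. The zeros of $\Theta$ in the strip are the $\pm x_j$ and finitely many of the $\pm ix_j$. Those other than the $x_j$ contribute $O(e^{-x})$. Thus
\begin{equation}\label{eq:jensen}
\sum_{j\ge1}g(x-x_j)=\gamma x-\log|\Theta(x)|+O(e^{-cx}),\qquad x\ge0.
\end{equation}

{\it Step 2:} The definition of $\tau$ gives
\begin{equation}\label{eq:reflect}
\tanh\frac{\tau(x)-\tau_j}2=\tanh\frac{x-x_j}2\,\tanh\frac{2T-x_j-x}2.
\end{equation}
Let $m_1(s)$ and $m_2(s)$ count the points $x_j$ in $[T-s,T]$ and in $[T,T+s]$, respectively. Both vanish for $s<c/T$, and
$$
m_2(s)-m_1(s)=\theta(T+s)+\theta((T-s)_+)-2\theta(T)+O(1)=O(1+s^2).
$$
We have $g'=-1/\sinh$ and $\sinh(a+s)\ge e^a\sinh s$ for $a,s\ge0$. So, for $x\le T$,
$$
\sum_{j\le N}g(2T-x_j-x)-\sum_{j>N}g(x_j-x)=\int_0^\infty\frac{m_1(s)-m_2(s)}{\sinh(T-x+s)}\dd s=O(e^{x-T}\log T).
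$$
With (\ref{eq:jensen}) and (\ref{eq:reflect}) we obtain, for $0\le x\le T$,
\begin{equation}\label{eq:Pi}
|\Pi(\tau(x))|=|\Theta(x)|\exp\big(-\gamma x+O(e^{-cx}+e^{x-T}\log T)\big).
\end{equation}
Divide by $|x-x_j|$ and let $x\to x_j$. Since $|\Theta'(x_j)|=2\pi\rho_j$ and $\log\tau'(x_j)=\log\tanh(T-x_j)=O(e^{x_j-T}\log T)$, we get
\begin{equation}\label{eq:Piprime}
2|\Pi'(\tau_j)|=4\pi\rho_j\exp\big(-\gamma x_j+O(e^{-cx_j}+e^{x_j-T}\log T)\big).
\end{equation}

{\it Step 3:} Note that $0\le x-\tau(x)\le\log2$. Part (a) follows from (\ref{eq:Pi}) on $[\tau(0),R]$, and from $|\Pi|\le1$ to the left of $\tau(0)<0$. Cauchy's determinant formula gives
$$
\det G_1=\prod_{i<j}\tanh^2\frac{\tau_i-\tau_j}2=\prod_j2|\Pi'(\tau_j)|,
$$
so (c) follows from (\ref{eq:Piprime}). For (b), take
$$
h_j(z):=\frac{e^{\gamma(z-\tau_j)}\,\Pi(z)}{2\Pi'(\tau_j)\sinh((z-\tau_j)/2)}.
$$
By (\ref{eq:Piprime}), $e^{\gamma\tau_j}|\Pi'(\tau_j)|\ge T^{-C}$. Hence $|h_j(x+iy)|\le T^Ce^{\gamma x-|x-\tau_j|/2}$ for $|y|\le y_+$. This bounds the $L_p$ norm of $h_j$ on $(-\infty,\tau(0)]$ and, by (\ref{eq:rkhs}), also $|h_j|_\cH$. For $0\le x\le T$ we have $|\Theta(x)|\le CT\min(1,|x-x_j|)$, while the modulus of (\ref{eq:reflect}) is at least $cT^{-1}\min(1,|x-x_j|)$. So (\ref{eq:Pi}) gives $|h_j(\tau(x))|\le T^C$, which completes (b).
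\end{proof}

Next we show that little of $Z$ is left once the samples are known. Write
$$
{\bf Z}:=\big(\rho_j^{-1/p}Z(\tau_j)\big)_{j\le N},\qquad Z^0:=Z-\E[Z\,|\,{\bf Z}].
$$
The process $Z^0$ is independent of ${\bf Z}$.

\begin{lem}\label{lem:rest}
For every fixed $A>0$, $\ -\log\P(\|Z^0\|_R\le T^{-A})=O(T\log^2T)$.
\end{lem}

\begin{proof}
Since $Z^0$ vanishes at the $\tau_j$, the Gaussian process $W(z):=e^{-\gamma z}Z^0(z)/\Pi(z)$ is analytic on $|\Im z|<\pi/2$. The function $\E|W(z)|^2$ is subharmonic and at most $(\cos\Im z)^{-\nu}|\Pi(z)|^{-2}$. It is therefore bounded on the strip $|\Im z|\le y_-$ and at most $T^C$ on its boundary, hence at most $T^C$ on the whole strip. By Cauchy's formula on circles of radius one, the Taylor coefficients $\eta_{l,m}:=W^{(m)}(l)/m!$ at the integers $l$ have variance at most $T^C$.

By Lemma~\ref{lem:nodes}(a), $|Z^0(x)|\le T^C\min(1,e^{\gamma x})|W(x)|$ for $x\le R$. Suppose that
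$$
|\eta_{l,m}|\le\delta\,(3/2)^m\max(1,e^{-\gamma l/2})\qquad\text{for all }l\le R+1,\ m\ge0.
$$
Expanding $W$ at the nearest integer, we get $\|Z^0\|_R\le T^C\delta$. Take $\delta=T^{-A-C}$, and apply (\ref{eq:sidak}) and (\ref{eq:cost}). Each $l$ with $-T\le l\le R+1$ contributes $O(\log^2T)$ to the negative logarithm of the probability. The remaining $l$ contribute $O(1)$ in total.
\end{proof}

\subsection{The density of the sample vector}
Let $\Sigma$ be the covariance matrix of ${\bf Z}$, and put $\Delta_N:=\frac12\log\det(2\pi\Sigma)$. The density of ${\bf Z}$ at the origin is $e^{-\Delta_N}$. To compute it, we bound a reproducing kernel from above on the diagonal and use that its integral is known. This device is familiar from Bergman kernel asymptotics; cf.\ \cite{Berman}.

\begin{lem}\label{lem:det}
With $\lambda_0:=\sqrt{4\pi e/\Gamma(\nu)}\,\big(4/(\pi e^{3/2})\big)^{\nu/2}$, we have
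$$
\Delta_N=N\left(\frac M3+\log(\lambda_0M^{\nu/2})-\frac1p\log\frac{2M}{\pi^2\sqrt e}\right)+O(T\log^2T).
$$
\end{lem}

\begin{proof}
We keep $\gamma$ and the points $\tau_j$ fixed, and let $\nu$ vary between $1$ and $2\beta+1$. The estimates below, like Lemma~\ref{lem:nodes}(b), are uniform in this range. By (\ref{eq:spectral}),
\begin{equation}\label{eq:deriv}
\frac{\rm d}{{\rm d}\nu}\log\det G_\nu={\rm tr}\,(G_\nu^{-1}\partial_\nu G_\nu)=\int_\R\kappa(\xi)\,\partial_\nu\log w_\nu(\xi)\dd\xi,
\end{equation}
where $\kappa(\xi):=w_\nu(\xi)\sum_{j,l}(G_\nu^{-1})_{jl}\,e^{i(\tau_j-\tau_l)\xi}$. We have $\int\kappa=N$ and
$$
\kappa(\xi)=\max\Big\{w_\nu(\xi)|P(\xi)|^2:\ P(s)=\sum_{j\le N}a_je^{i\tau_js},\ \int|P|^2w_\nu=1\Big\}.
$$
For such a $P$ we have $\E|\sum a_je^{-\gamma\tau_j}Z(\tau_j)|^2=1$. The reproducing property and Lemma~\ref{lem:nodes}(b) therefore give
\begin{equation}\label{eq:coef}
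|a_j|\le e^{\gamma\tau_j}|h_j|_\cH\le T^Ce^{\gamma\tau_j}.
\end{equation}
As $w_\nu(\xi)\le Ce^{-3|\xi|}$, it follows that $\kappa(\xi)\le T^Ce^{-|\xi|}$ for $|\xi|\ge M$.

{\it Step 1:} We claim that
\begin{equation}\label{eq:kappa}
\kappa(\xi)\le\kappa_*(\xi)+C\log T\quad\text{for }|\xi|\le M,\qquad\text{where }\ \kappa_*(\xi):=\frac1{2\pi}\Big(T-\frac{\pi|\xi|}{2\gamma}\Big)_+.
\end{equation}
Recall that $|\Gamma(a+is)/\Gamma(a)|^2=\prod_{l\ge0}(1+s^2/(a+l)^2)^{-1}$ for $a>0$. This shows that the first two derivatives of $\log w_\nu$ are bounded. Fix $\xi$ and put $b:=(\log w_\nu)'(\xi)$. Then
$$
w_\nu(\xi+s)\ge w_\nu(\xi)\exp\big(bs-C\min(s^2,|s|)\big).
$$
For a constant $m\ge\sup|(\log w_\nu)'|$, let $\phi(s):=e^{bs/2}\,\Gamma(m\gamma+ims)/\Gamma(m\gamma)$. The same product formula gives
$$
|\phi(s)|^2\le\exp\Big(bs-m\int_\gamma^\infty\log(1+s^2/x^2)\dd x\Big)\le\exp\big(bs-cm\min(s^2,|s|)\big).
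$$
We fix $m$ so large that $w_\nu(\xi)|\phi(s)|^2\le w_\nu(\xi+s)$ for all $s$. By Euler's integral, $\phi(s)=\int e^{isx}\psi(x)\dd x$, where
$$
\psi(x)=\frac{e^{ib\gamma/2}}{m\Gamma(m\gamma)}\exp\big(\gamma x-e^{ib/(2m)}e^{x/m}\big),\qquad |\psi(x)|\le C\exp\big(\gamma x-\tfrac12e^{x/m}\big).
$$
Let $P$ be extremal for $\kappa(\xi)$, and put $q(x):=w_\nu(\xi)^{1/2}\sum_ja_je^{i\tau_j\xi}\psi(x-\tau_j)$. Then
$$
\int e^{isx}q(x)\dd x=w_\nu(\xi)^{1/2}P(\xi+s)\phi(s).
$$
Hence $\kappa(\xi)=|\int q|^2$, and $\int|q|^2\le1/(2\pi)$ by Plancherel's theorem. For $|\xi|\le M$, (\ref{eq:coef}) gives
$$
|q(x)|\le T^C\exp\big(\gamma x-\pi|\xi|/2-\tfrac12e^{(x-T)/m}\big).
$$
So, for a large constant $C'$, the integral of $|q|$ outside the possibly empty interval $[\pi|\xi|/(2\gamma)-C'\log T,\ T+C'\log T]$ is at most $1/T$. The Cauchy--Schwarz inequality on this interval gives $\kappa(\xi)^{1/2}\le(\kappa_*(\xi)+C\log T)^{1/2}+1/T$, which proves (\ref{eq:kappa}).

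{\it Step 2:} Since $\int\kappa_*=\gamma T^2/\pi^2=N=\int\kappa$, we obtain
$$
\int|\kappa-\kappa_*|=2\int(\kappa-\kappa_*)_+=O(T\log T).
$$
The function
$$
\partial_\nu\log w_\nu(\xi)=\log2-\frac{\Gamma'}{\Gamma}(\nu)+\Re\frac{\Gamma'}{\Gamma}\Big(\frac\nu2+i\xi\Big)
$$
is $O(\log(2+|\xi|))$. In view of the tail bound for $\kappa$, replacing $\kappa$ by $\kappa_*$ in (\ref{eq:deriv}) causes an error $O(T\log^2T)$. By Stirling's formula, the same function differs from $\log(2|\xi|)-\frac{\Gamma'}\Gamma(\nu)$ by an integrable function, which contributes $O(T)$. Finally, $\int\kappa_*(\xi)\log(2|\xi|)\dd\xi=N(\log(4M/\pi)-3/2)$. Integrating over $\nu$, we find
\begin{equation}\label{eq:ratio}
\log\frac{\det G_\nu}{\det G_1}=N\Big((\nu-1)\log\frac{4M}{\pi e^{3/2}}-\log\Gamma(\nu)\Big)+O(T\log^2T).
\end{equation}

{\it Step 3:} By definition,
$$
\Delta_N=\frac N2\log(2\pi)+\frac12\log\det G_\nu+\gamma\sum_{j\le N}\tau_j-\frac1p\sum_{j\le N}\log\rho_j.
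$$
The lemma follows on inserting (\ref{eq:ratio}), Lemma~\ref{lem:nodes}(c), the bound $\sum_{j\le N}(x_j-\tau_j)=O(T)$, and
$$
\gamma\sum_{j\le N}x_j=\frac23NM+O(T),\qquad \sum_{j\le N}\log\rho_j=N\log\frac{2M}{\pi^2\sqrt e}+O(\log T).
$$
\end{proof}

\subsection{The upper bound for the probability}
Put $D:=20\log T$. Note that $0\le x_j-\tau_j\le T^{-40}$ if $x_j\le T-D$.

\begin{prop}\label{prop:upper}
If $A$ is a sufficiently large constant and $r\asymp T^A$, then
$$
\log\P(\|Z\|_R\le r)\le N\log r+k(N)-\Delta_N+O(T\log^2T).
$$
\end{prop}

\begin{proof}
Let $V:=\sup\{|Y(x+iy)|/(1+|x|):x\in\R,\ |y|\le y_-\}$. The mean value inequality on discs of radius $1/(2N)$ shows that the supremum of $|Y|^2$ over $[l,l+1]\times[-y_-,y_-]$ has expectation at most $T^C$. Summing over $l\in\mathbb Z$ with weights $(1+|l|)^{-2}$ gives $\E V^2\le T^C$. By Gaussian concentration, $\P(V>T^{C_0})\le e^{-T^4}$ for some constant $C_0$. This probability is negligible, since the asserted bound is at least $-CT^3$ by Lemma~\ref{lem:det}. From now on we consider a path with $V\le T^{C_0}$ and $\|Z\|_R\le r$.

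{\it Step 1:} We approximate the time-changed path by a band-limited function. Let
$$
\chi(z):=(1-e^{-z})^3\exp\big(-e^{z-T+D/2}\big).
$$
Define a continuous integrable function $F$ by $F=0$ on $(-\infty,0]$ and
$$
F(\theta(x)):=\theta'(x)^{-1/p}\chi(x)Z(x),\qquad x>0.
$$
We have $0\le\chi\le1$ on $[0,\infty)$ and $\chi(x)\le\exp(-T^{10}e^{x-R}/2)$ for $x\ge R$. Hence $\|F\|_{L_p(\R)}=\|\chi Z\|_{L_p[0,\infty)}\le r+1$. The Fourier transform of $F$ is
$$
\hat F(\omega)=\int_0^\infty\theta'(x)^{1-1/p}\chi(x)Z(x)e^{-i\omega\theta(x)}\dd x.
$$
Let $\omega\ge\pi$. We move the contour to the segment $z=(1-i)x$, $0\le x\le y_-$, followed by the ray $z=x-iy_-$, $x\ge y_-$. The doubly exponential decay of $\chi$ justifies this.

On the segment, the integrand is at most $T^Cx^3e^{-c\omega x^2}$ in modulus, so the segment contributes at most $T^C\omega^{-2}$. On the ray,
$$
e^{\gamma x}|e^{-i\omega\theta(z)}|=\exp\Big(\gamma x-\frac{2\gamma\omega xy_-}{\pi^2}\Big)\le e^{Cx/N-c(\omega-\pi)},\qquad
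|\chi(z)|\le8\exp\Big(-\frac{e^{x-T}}{2N}\Big).
$$
So the ray contributes at most $T^Ce^{-c\omega}$. Since $F$ is real, $|\hat F(\omega)|\le T^C\omega^{-2}$ for all $|\omega|\ge\pi$.

Split the Fourier inversion integral at $|\omega|=\pi$. This gives $F=F_0+F_1$, where $F_0$ is real on $\R$ and of exponential type at most $\pi$, and $\|F_1\|_{L_2}+\|F_1\|_{L_\infty}\le T^{C_1}$. The constant $C_1$ does not depend on $A$. If $A\ge C_1+5$, then $F_0\in r(1+O(T^{-5}))\cB_p$.

{\it Step 2:} Let $J:=\{j:D\le x_j\le T-D\}$. This is a set of $n=N-O(T\log T)$ consecutive integers. For $j\in J$ we have $\chi(\tau_j)=1-O(T^{-10})$ and $\theta(\tau_j)=j-1/2+O(T^{-39})$. By (\ref{eq:bernstein}),
$$
{\bf Z}_j=F_0(j-1/2)+O(rT^{-5}).
$$
Since $\sqrt n=O(T)$, (\ref{eq:cubes}) shows that $({\bf Z}_j)_{j\in J}\in r(1+O(T^{-4}))K_n$.

The other coordinates satisfy $|{\bf Z}_j|\le CTr$. This is clear if $p=\infty$. If $p=2$, take a unit interval $I\subset[0,R]$ containing $\tau_j$. On the unit disc about its midpoint, $|Z|\le e^{CT}$. So a Taylor polynomial $P$ of degree $d=O(T)$ satisfies $|Z-P|\le1$ on $I$. Expansion in Legendre polynomials gives $\sup_I|P|\le(d+1)\|P\|_{L_2(I)}\le(d+1)(r+1)$, as required.

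Thus ${\bf Z}$ lies in a deterministic set of volume at most $Cr^ne^{k(n)}(CTr)^{N-n}$. Its density is at most $e^{-\Delta_N}$, and (\ref{eq:klip}) completes the proof.
\end{proof}

\subsection{The lower bound for the probability}
Here we turn band-limited functions into elements of $\cH$. We use two such functions on disjoint intervals, because this will also yield Theorem~\ref{thm:vol}.

\begin{prop}\label{prop:lower}
If $A$ is a sufficiently large constant and $r\asymp T^{-A}$, then
$$
\log\P(\|Z\|_R\le r)\ge N\log r+k^*(N)-\Delta_N-O(T\log^2T).
$$
\end{prop}

\begin{proof}
{\it Step 1:} Let $I_1:=[D,T/\sqrt2]$ and $I_2:=[T/\sqrt2,T]$. For $l=1,2$ put
$$
J_l:=\{j:[x_j-D,x_j+D]\subset I_l\},\qquad \chi_l(z):=\frac1{\sqrt\pi}\int_{I_l}e^{-(z-s)^2}\dd s.
$$
Each $J_l$ consists of $n_l=N/2-O(T\log T)$ consecutive integers. On $\R$ we have $\chi_l\ge0$ and $\chi_1+\chi_2\le1$. Moreover, $|\chi_l(x+iy)|\le\exp(y^2-{\rm dist}(x,I_l)^2)$.

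Consider pairs $f_1,f_2\in\cB_p$; if $p=2$, we also require $\|f_1\|_{L_2}^2+\|f_2\|_{L_2}^2\le1$. The vectors $(f_l(j-1/2))_{j\in J_l,\,l=1,2}$ form a convex body $K^*$. It equals $K_{n_1}\times K_{n_2}$ if $p=\infty$, and $K_{n_1+n_2}$ if $p=2$. By (\ref{eq:klip}),
$$
\log\vol(K^*)=k^*(N)+O(T\log^2T).
$$
To each pair we assign the function
$$
h(z):=\Big(\frac{\theta'(z)}{1-e^{-z}}\Big)^{1/p}\big(\chi_1(z)f_1(\theta(z))+\chi_2(z)f_2(\theta(z))\big).
$$
The quotient $\theta'(z)/(1-e^{-z})$ is positive on $\R$. On $|\Im z|\le2$ it is analytic, zero-free, and $O(1+|z|)$. By (\ref{eq:bernstein}),
$$
|f_l(\theta(x+iy))|\le e^{\gamma|x|(1+1/N)},\qquad |y|\le y_+.
$$
Hence (\ref{eq:rkhs}) gives $|h|_\cH\le T^{C_2}$ for some constant $C_2$.

On $(-\infty,D/2]$, the $L_p$ norm of $h$ is $O(T^{-10})$ by the decay of the $\chi_l$. On $[D/2,\infty)$ we use $1-e^{-x}=1-O(T^{-10})$ and $\chi_1+\chi_2\le1$, and substitute $s=\theta(x)$. Since $\max(|f_1|,|f_2|)$ has $L_p$ norm at most one, we get $\|h\|_R\le1+O(T^{-10})$. Finally, $\chi_l(\tau_j)=1-O(T^{-10})$ for $j\in J_l$, so (\ref{eq:bernstein}) gives
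$$
\rho_j^{-1/p}h(\tau_j)=f_l(j-1/2)+O(T^{-10}),\qquad j\in J_l.
$$

{\it Step 2:} Consider the symmetric convex body
$$
\cA:=\big\{(\rho_j^{-1/p}h(\tau_j))_{j\le N}:\ h\in\cH,\ \|h\|_R\le1,\ |h|_\cH\le T^{C_2}\big\},
$$
and let $\cA'$ be its projection onto the coordinates in $J_1\cup J_2$. By Step 1 and (\ref{eq:cubes}),
$$
K^*\subset(1+CT^{-10})\cA'+CT^{-9}K^*.
$$
Comparing support functions, we get $\cA'\supset(1-CT^{-9})K^*$. By Lemma~\ref{lem:nodes}(b), $\cA\supset T^{-C}Q_N$. So (\ref{eq:fiber}) yields
\begin{equation}\label{eq:volA}
\log\vol(\cA)\ge k^*(N)-O(T\log^2T).
\end{equation}

{\it Step 3:} Let $A>C_2$ and $r':=(1-1/N)r$. Every $a\in r'\cA$ is the normalized sample vector of some $h$ with $\|h\|_R\le r'$ and $|h|_\cH\le1$. Write $h=m_a+h^0$, where $m_a:=\E[Z\,|\,{\bf Z}=a]$. Then $h^0$ vanishes at the $\tau_j$, so it belongs to the RKHS of $Z^0$, and
$$
|h|_\cH^2=\langle\Sigma^{-1}a,a\rangle+|h^0|_\cH^2.
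$$
By (\ref{eq:shift}),
$$
\P(\|m_a+Z^0\|_R\le r)\ge\P(\|Z^0-h^0\|_R\le r/N)\ge e^{-|h^0|_\cH^2/2}\,\P(\|Z^0\|_R\le r/N).
$$
Multiply by the density $\exp(-\Delta_N-\langle\Sigma^{-1}a,a\rangle/2)$ of ${\bf Z}$ and integrate over $r'\cA$. This gives
$$
\P(\|Z\|_R\le r)\ge e^{-\Delta_N-1/2}\,\vol(r'\cA)\,\P(\|Z^0\|_R\le r/N).
$$
The proposition follows from (\ref{eq:volA}) and Lemma~\ref{lem:rest}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:two}, \ref{thm:sup}, and~\ref{thm:vol}}
Fix a large $A$ and put
$$
n_L:=\frac{L^2}{\pi^2\gamma},\qquad N_\pm:=\Big\lfloor\frac{(L\pm A\log L)^2}{\pi^2\gamma}\Big\rfloor.
$$
For $N=N_\pm$ we have $M=L\pm A\log L+O(1/L)$ and $N=n_L+O(L\log L)$. The radius in (\ref{eq:scaling}) is $r=\eps e^{\gamma R}=2^{-\gamma}e^{M-L}\asymp T^{\pm A}$. We use Lemma~\ref{lem:det} and the identity
$$
M^2\Big(L-\frac{2M}3\Big)=\frac{L^3}3-\frac{(M-L)^2(L+2M)}3.
$$
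For both signs, they give $\Delta_N-N\log r=\Phi(L)+O(L\log^2L)$, where
$$
\Phi(L):=n_L\left(\frac L3+\log(2^\gamma\lambda_0L^{\nu/2})-\frac1p\log\frac{2L}{\pi^2\sqrt e}\right).
$$
Apply Proposition~\ref{prop:upper} with $N_+$ and Proposition~\ref{prop:lower} with $N_-$. Using (\ref{eq:klip}), we obtain, for small $\eps$,
\begin{equation}\label{eq:sandwich}
-k(\lfloor n_L\rfloor)-CL\log^2L\le\varphi_p(\eps)-\Phi(L)\le-k^*(\lfloor n_L\rfloor)+CL\log^2L.
\end{equation}

\begin{proof}[ of Theorem~\ref{thm:two}]
For $p=2$ we have $k^*(n)=k(n)=\frac n2\log(2\pi e/n)+O(\log n)$. So (\ref{eq:sandwich}) becomes
$$
\varphi_2(\eps)=n_L\left(\frac L3+\log(2^\gamma\lambda_0L^{\nu/2})+\frac12\log\frac{L}{4\pi\gamma\sqrt e}\right)+O(L\log^2L).
$$
Here $\gamma=\alpha-\beta$ and $2^\gamma\lambda_0(4\pi\gamma\sqrt e)^{-1/2}=\lambda_2$.
\end{proof}

\begin{proof}[ of Theorem~\ref{thm:vol}]
Let $p=\infty$. Since $K_{n+m}\subset K_n\times K_m$, the sequence $k$ is subadditive. Hence $k(n)/n\to\log v\in[-\infty,\log2]$. Apply (\ref{eq:sandwich}) with $\alpha=1$, $\beta=0$, and $L$ chosen so that $n_L=2n$. Comparing the two sides gives, for large $n$,
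$$
0\le2k(n)-k(2n)\le C\sqrt n\log^2n.
$$
Divide by $2n$ and sum this inequality along $n,2n,4n,\dots$. We get $v>0$ and $0\le k(n)/n-\log v\le Cn^{-1/2}\log^2n$.
\end{proof}

\begin{proof}[ of Theorem~\ref{thm:sup}]
By Theorem~\ref{thm:vol}, both $k(\lfloor n_L\rfloor)$ and $k^*(\lfloor n_L\rfloor)$ equal $n_L\log v+O(L\log^2L)$. Insert this into (\ref{eq:sandwich}), and note that $\gamma=H$ and $2^H\lambda_0/v=\lambda_\infty$.
\end{proof}

We record a consequence of Theorems~\ref{thm:two} and~\ref{thm:sup}. If $|\log s|=O(\log L)$, then
\begin{equation}\label{eq:dilate}
\varphi_p(s\eps)=\varphi_p(\eps)-n_L\log s+O(L\log^2L).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:entropy}}
We refine the argument of Kuelbs and Li \cite{KL}. The upper bound uses random centers, as is done for quantization in \cite{DFMS}. The lower bound uses Lemma~\ref{lem:rest}.

\begin{proof}[ of Theorem~\ref{thm:entropy}]
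Let $\|\cdot\|$ be the norm of $L_p[0,1]$, and let $\cK$ be the unit ball of the RKHS of $(X(t))_{0<t\le1}$. The operator $u$ maps the unit ball onto $\sigma\cK$. Let ${\cal E}(\eps)$ be the logarithm of the least number of balls of radius $\eps$ that cover $\cK$. We claim that
\begin{equation}\label{eq:entropy}
{\cal E}(\eps)=\varphi_p(\eps)-\frac{n_L}2\log\frac{n_L}e+O(L\log^2L).
\end{equation}

{\it Upper bound.} Let ${\cal N}$ be a maximal subset of $\cK$ with mutual distances greater than $\eps/L$. The balls of radius $\eps/(2L)$ about its points are disjoint, so (\ref{eq:shift}) gives $\log\#{\cal N}\le\frac12+\varphi_p(\eps/(2L))=O(L^3)$. Put $\delta:=(1-1/L)\eps$. By (\ref{eq:shift}) again, every $h\in\cK$ satisfies
$$
\P\big(\|n_L^{-1/2}X-h\|\le\delta\big)\ge q:=\exp\big(-n_L/2-\varphi_p(\delta\sqrt{n_L})\big).
$$
Take $\lceil L^4/q\rceil$ independent copies of $n_L^{-1/2}X$. The balls of radius $\delta$ about them fail to cover ${\cal N}$ with probability at most $e^{-L^4}\#{\cal N}<1$. Hence ${\cal E}(\eps)\le\log\lceil L^4/q\rceil$, and (\ref{eq:dilate}) gives the upper bound in (\ref{eq:entropy}).

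{\it Lower bound.} Take $N=\lfloor n_L\rfloor$, so that $e^{-\gamma R}\asymp\eps$. Let $X^1$ be the conditional expectation of $X$ given its values at the points $e^{\tau_j-R}$, and let $X^0:=X-X^1$. The two parts are independent, and $\|X^0\|$ has the law of $e^{-\gamma R}\|Z^0\|_R$. By Lemma~\ref{lem:rest},
$$
\log\P(\|X^0\|\le\eps/L)\ge-CL\log^2L.
$$
Moreover, $X^1$ is a standard Gaussian vector in an $N$-dimensional subspace of the RKHS. Therefore
$$
\log\P(X^1\in\cK)\ge\log\big(e^{-1/2}(2\pi)^{-N/2}\vol(K_N^2)\big)=-\frac N2\log\frac Ne+O(\log N).
$$
On the intersection of these two events, $X$ lies in one of $e^{{\cal E}(\eps)}$ fixed balls of radius $(1+1/L)\eps$. By Anderson's inequality, each of them has probability at most $\exp(-\varphi_p((1+1/L)\eps))$. With (\ref{eq:dilate}), this proves (\ref{eq:entropy}).

Now insert Theorem~\ref{thm:two} or~\ref{thm:sup} into (\ref{eq:entropy}) and take cube roots:
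$$
\big(3\pi^2\gamma\,{\cal E}(\eps)\big)^{1/3}=L+\Big(\beta-\frac12+\frac1p\Big)\log L+\log(\pi\lambda_p\sqrt{e\gamma})+O\Big(\frac{\log^2L}L\Big).
$$
Since $e_n(u)=\sigma\inf\{\eps:{\cal E}(\eps)\le(n-1)\log2\}$, the theorem follows by solving for $L$.
\end{proof}

\section{Relation to random Littlewood polynomials}\label{sec:littlewood}
Let $\alpha':=2\beta+1-\alpha$, and consider the truncated process
$$
S(t):=t^{\alpha'}\int_0^1x^\beta e^{-xt}\dd B(x).
$$
Its small deviation rate on $[1,\infty)$ is $L^3$ by \cite[Theorem 6]{AGKLS}. For $\alpha=1$ and $\beta=0$, the analogue of (\ref{eq:LeSa}) is \cite[Theorem 2.7]{LeSa}. Theorem~\ref{thm:sup} gives the first two terms for all parameters.

\begin{thm}\label{thm:S}
Let $\alpha>\beta+1/2>0$. Then
$$
-\log\P\Big(\sup_{t\ge1}|S(t)|\le\eps\Big)=\frac1{\pi^2H}\Big(\frac{L^3}3+\alpha'L^2\log L\Big)+O(L^2).
$$
If $\alpha'\ge0$, the same holds with the supremum over $t\ge0$.
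\end{thm}

Let $P_n(x)=\sum_{j=0}^n\zeta_jx^j$, where the $\zeta_j$ are independent symmetric signs. Answering a question of Salem and Zygmund, Letwin and Sawhney \cite[Theorem 1.1]{LeSa} proved that
\begin{equation}\label{eq:envelope}
\liminf_{n\to\infty}\frac{\max_{[-1,1]}|P_n|}{\sqrt n\,\delta_n}=1\qquad\text{a.s.}
\end{equation}
Here $\delta_n$ is defined by $\P(\sup_{t\ge0}|S(t)|\le\delta_n)=(\log n)^{-1/2}$, with $\alpha=1$ and $\beta=0$. They also found the leading term of $\log\delta_n$. Theorem~\ref{thm:S} determines $\delta_n$ itself up to a bounded factor.

\begin{cor}\label{cor:littlewood}
There is a constant $c_*\in(0,\infty)$ such that, almost surely,
$$
\liminf_{n\to\infty}\ \frac{\max_{[-1,1]}|P_n|}{\sqrt n}\,\exp\left(\Big(\frac{3\pi^2}4\log\log n\Big)^{1/3}\right)=c_*.
$$
\end{cor}

We do not determine $c_*$. The comparison in the next proof follows \cite[Lemma 2.1]{LeSa}, except that we compare the two processes on $[4L,\infty)$. This reduces the loss to $O(L^2)$.

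\begin{proof}[ of Theorem~\ref{thm:S}]
Let $t_0:=4L$ and $U(t):=t^{\alpha'}\int_1^\infty x^\beta e^{-xt}\dd B(x)$. The processes $S$ and $U$ are independent, and $S+U$ has the covariance of $\sigma X(1/\cdot)$. By self-similarity and (\ref{eq:dilate}), for $a\in\{1,2\}$,
\begin{align}
-\log\P\Big(\sup_{t\ge t_0}|S(t)+U(t)|\le a\eps\Big)&=\varphi_\infty(a\eps t_0^H/\sigma)\notag\\
&=\frac1{\pi^2H}\Big(\frac{L^3}3+\alpha'L^2\log L\Big)+O(L^2),\label{eq:SU}
\end{align}
because $\beta+1/2-H=\alpha'$.

For $t\ge1$, both $U(t)$ and $U'(t)$ have standard deviation at most $Ce^{-t/2}$. Hence $\E\sup_{t\ge t_0}|U(t)|\le C\eps^2$, and $\P(\sup_{t\ge t_0}|U(t)|\le\eps)\ge1/2$ for small $\eps$. By independence,
$$
\P\Big(\sup_{t\ge1}|S(t)|\le\eps\Big)\le2\,\P\Big(\sup_{t\ge t_0}|S(t)+U(t)|\le2\eps\Big).
$$

For the converse, write $S(t)=t^{\alpha'}\sum_{m\ge0}\eta_m(-t)^m/m!$, where $\eta_m:=\int_0^1x^{\beta+m}\dd B(x)$ has variance at most $1/\nu$. If $|\eta_m|\le\eps^8(3/2)^m$ for all $m$, then $|S(t)|\le t^{\alpha'}\eps^2\le\eps$ on $[1,t_0]$. If $\alpha'\ge0$, this holds on $[0,t_0]$. By (\ref{eq:sidak}), (\ref{eq:cost}), and Anderson's inequality,
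\begin{align*}
\P\Big(\sup_{t\ge1}|S(t)|\le\eps\Big)&\ge e^{-CL^2}\,\P\Big(\sup_{t\ge t_0}|S(t)|\le\eps\Big)\\
&\ge e^{-CL^2}\,\P\Big(\sup_{t\ge t_0}|S(t)+U(t)|\le\eps\Big),
\end{align*}
and likewise for the supremum over $t\ge0$ if $\alpha'\ge0$. The theorem now follows from (\ref{eq:SU}).
\end{proof}

\begin{proof}[ of Corollary~\ref{cor:littlewood}]
Here $H=1/2$ and $\alpha'=0$, so Theorem~\ref{thm:S} gives
$$
|\log\delta_n|=\Big(\frac{3\pi^2}4\log\log n\Big)^{1/3}+O(1).
$$
By (\ref{eq:envelope}), the lower limit in the corollary is almost surely positive and finite. It does not change when finitely many $\zeta_j$ are changed, so it is constant by Kolmogorov's zero-one law.
\end{proof}

\end{document}
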